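\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\begin{document}

\begin{center}
{\Large\bf Bigness Criterion and Morse Inequality for Differences of Two Nef Forms on Complete Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We remove the compactness assumption from Popovici's bigness criterion for differences of two nef classes and from its quantitative form, the transcendental Morse inequality recently proved by Tosatti. If $\alpha$ is a complete K\"ahler metric, $\beta\geq0$ is a closed $(1,1)$-form and $\int(\alpha^n-n\,\alpha^{n-1}\wedge\beta)>0$, then $\alpha-\beta$ is cohomologous, through a non-positive potential, to a positive current whose volume is at least this integral. No condition on curvature or volume growth is needed. In finite volume we also treat nef forms and non-K\"ahler metrics. The constant $n$ is optimal, and without completeness no constant works. The proof replaces Lamari's duality by an obstacle problem, in which we cut off the Hessian rather than the potential.}

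\section{Introduction}

Let $X$ be a connected complex manifold, not necessarily compact, with $\dim_\C X=n$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $T_{ac}$ for the absolutely continuous part of a current $T$ of order zero. Consider the following assumption on a Hermitian metric $\omega$ on $X$:
$$(H)\qquad\qquad dd^c\omega^k=0\quad\mbox{for}\quad k=1,\dots,n-1.$$
It amounts to $dd^c\omega=0$ and $d\omega\wedge d^c\omega=0$.

For compact $X$ carrying such a metric, Popovici [Pop16], building on Chiose [Chi13] and Xiao [Xia13], proved that a difference $\{\alpha-\beta\}$ of nef classes contains a K\"ahler current whenever $\{\alpha\}^n-n\,\{\alpha\}^{n-1}.\{\beta\}>0$. Guedj and Lu [GL22] replaced $(H)$ by a bound on Monge-Amp\`ere masses. It was conjectured in [BDPP13] that the same number bounds the volume of $\{\alpha-\beta\}$ from below. This was proved by Witt Nystr\"om [WN19] on projective manifolds and by Tosatti [Tos26] on compact K\"ahler manifolds. The stronger conjecture involving Morse integrals is studied, again in the compact case, in [LMMQ26].

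We show that completeness can take the place of compactness. Call a closed real $C^\infty$ $(1,1)$-form $\alpha$ {\it nef} on $(X,\omega)$ if $|\alpha|_\omega$ is bounded and, for every $\varepsilon>0$, some bounded $C^\infty$ function $u$ satisfies $\alpha+\varepsilon\omega+dd^cu\geq0$. On a compact manifold this is the usual notion.

\begin{The}\label{The:nef} Let $\omega$ be a {\bf complete} Hermitian metric on $X$ satisfying $(H)$, of finite volume and with $|d\omega|_\omega$ bounded. Let $\alpha,\beta$ be {\bf nef} forms such that
$$m:=\int_X\alpha^n-n\int_X\alpha^{n-1}\wedge\beta>0.$$
Then, for every $m'<m$, there are $\delta>0$ and a quasi-psh function $\varphi\leq0$ with
$$T:=\alpha-\beta+dd^c\varphi\geq\delta\,\omega\qquad\mbox{and}\qquad\int_XT_{ac}^n\geq m'.$$
\end{The}

Our main result is that, when $\alpha$ itself is a complete K\"ahler metric, no assumption on the geometry at infinity is needed. Both $\int\alpha^n$ and $\int\alpha^{n-1}\wedge\beta$ may be infinite.

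\begin{The}\label{The:main} Let $\alpha$ be {\bf any complete K\"ahler metric} on $X$ and let $\beta\geq0$ be a closed $C^\infty$ $(1,1)$-form. Suppose that
$$\mu:=\alpha^n-n\,\alpha^{n-1}\wedge\beta$$
has integrable negative part and that $0<\int_X\mu\leq+\infty$.

$(i)$ There is a quasi-psh function $\varphi\leq0$ such that $T:=\alpha-\beta+dd^c\varphi\geq0$ and
$$\int_XT_{ac}^n\ \geq\int_{\{\varphi=0\}}(\alpha-\beta)^n\ \geq\int_X\mu,\qquad\quad\int_{\{\varphi<0\}}\alpha^n\leq n\int_X\alpha^{n-1}\wedge\beta.$$

$(ii)$ Suppose moreover that $\mu-\delta_0\,\alpha^n$ has integrable negative part for some $\delta_0>0$, as is the case if $\int_X\alpha^{n-1}\wedge\beta<+\infty$. Then, for every $m'<\int_X\mu$, there are $\delta>0$ and a quasi-psh function $\varphi\leq0$ such that $\alpha-\beta+dd^c\varphi\geq\delta\alpha$ and $\int_{\{\varphi=0\}}(\alpha-\beta)^n\geq m'$.
\end{The}

For compact $X$, Theorem \ref{The:nef} gives back the theorems of [Pop16] and [Tos26], neither of which is used below. For non-compact $X$, the bound $\varphi\leq0$ is an essential part of the conclusion, since $\alpha-\beta$ may be $dd^c$-exact. For instance, if $\alpha=dd^cu$ and $\beta=dd^cv$, Theorem \ref{The:main} says that $u-v$ has a psh minorant. This bound also yields $L^2$ sections.

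\begin{Cor}\label{Cor:L2} In the situation of Theorem \ref{The:main}$(ii)$, suppose that $\alpha-\beta$ is the Chern form of a Hermitian holomorphic line bundle $(L,h)$. Then the spaces of $L^2$ holomorphic $L^k$-valued $n$-forms satisfy
$$\liminf_{k\to+\infty}\frac{n!}{k^n}\dim H^0_{(2)}(X,K_X\otimes L^k)\geq\int_X(\alpha^n-n\,\alpha^{n-1}\wedge\beta).$$
\end{Cor}

The usual non-compact holomorphic Morse inequalities (see [MM07, Chapter 3]) assume a sign of the curvature outside a compact set, a convexity or concavity condition at infinity, or a cocompact group action. None of these is required here.

In Section \ref{section:compl} we show that the constant $n$ is optimal and that completeness cannot be dropped, even on Stein manifolds. We do not remove $(H)$ from Theorem \ref{The:nef}. For compact $X$ and $\beta=0$, this would be the conjecture of Demailly and P\u{a}un [DP04].

Two known ingredients enter the proofs of the theorems. The first is a special case of [GL10, Theorem 1.1], elementary when $n=1$.

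\begin{The}[Guan-Li]\label{The:GL} Let $B\subset\C^n$ be a ball. Let $\chi$ be a real $(1,1)$-form, $\nu>0$ a volume form and $\underline u$ a function, all $C^\infty$ on $\overline B$, with $\chi+dd^c\underline u>0$ and $(\chi+dd^c\underline u)^n\geq\nu$. Then there is $u\in C^\infty(\overline B)$ such that
$$\chi+dd^cu>0,\qquad(\chi+dd^cu)^n=\nu,\qquad u\geq\underline u,\qquad u=\underline u\ \mbox{ on }\partial B.$$
\end{The}

The second is the local Bedford-Taylor calculus ([BT87], [GZ17, Chapters 3 and 4]). Products involving $dd^cu$ and $du\wedge d^cu$, for bounded quasi-psh functions $u$, are defined by multilinearity and obey the Leibniz and chain rules. We use the following properties.
\begin{itemize}
\item If $u_k\to u$ in capacity, with locally uniform bounds on $|u_k|$ and on the negative part of $dd^cu_k$, then $(dd^cu_k)^j\to(dd^cu)^j$ weakly. Decreasing and uniformly convergent sequences of this kind converge in capacity.
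\item (Locality) $(dd^c\max(u,v))^j=(dd^cu)^j$ on $\{u>v\}$.
\item Products of positive currents $\gamma+dd^cu$, with $\gamma$ smooth but possibly not closed, are positive, as one sees by convolution. If $P$ is such a product of bidegree $(n-1,n-1)$, the measures $du\wedge d^cv\wedge P$ satisfy the Cauchy-Schwarz inequality.
\end{itemize}

\section{An obstacle problem}\label{section:obstacle}

Throughout this section, $\gamma$ is a Hermitian metric on $X$ and $\beta\geq0$ is a $C^\infty$ $(1,1)$-form. Neither is assumed closed. In a chart we put $\omega_0=dd^c|z|^2$.

As in [Ber09] and [WN19], we read the volume on the contact set of an envelope. Part $(b)$ of the next lemma is a local variant of a theorem of Di Nezza and Trapani [DT21].

\begin{Lem}\label{Lem:contact} Let $\varphi\leq0$ be quasi-psh and let $Z=\{\varphi=0\}$.

$(a)$ If $x\in Z$ is a Lebesgue density point of $Z$, then in any chart $r^{-2}\varphi(x+rw)\to0$ in $L^1_{loc}(\C^n)$ as $r\to0$. Moreover, $(dd^c\varphi)_{ac}=0$ a.e. on $Z$.

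$(b)$ If $\varphi$ is bounded, $\gamma+dd^c\varphi\geq0$ and $\Psi$ is a product of $n-j$ smooth semi-positive $(1,1)$-forms, then
$$\ind_Z\,(\gamma+dd^c\varphi)^j\wedge\Psi=\ind_Z\,\gamma^j\wedge\Psi.$$
\end{Lem}

\noindent{\it Proof.} $(a)$ The rescaled functions are non-positive, vanish at $0$ and have Hessians $\geq-C\omega_0$. They are therefore relatively compact in $L^1_{loc}$. They tend to $0$ locally in measure, hence in $L^1_{loc}$. For a.e. $x$, their Hessians tend weakly to the constant form $(dd^c\varphi)_{ac}(x)$, by Lebesgue's differentiation theorem. This gives the second claim.

$(b)$ By locality, $(\gamma+dd^c\max(\varphi,-s))^j\wedge\Psi\geq\ind_Z(\gamma+dd^c\varphi)^j\wedge\Psi$ for $s>0$. Letting $s\to0$ proves ``$\leq$''.

Conversely, let $A_k\geq0$ be local convolutions of $A=\gamma+dd^c\varphi$. Then $A_k^j\wedge\Psi$ tends weakly to $A^j\wedge\Psi$ and a.e. to $A_{ac}^j\wedge\Psi$. Fatou's lemma gives $A^j\wedge\Psi\geq A_{ac}^j\wedge\Psi$, and $A_{ac}=\gamma$ a.e. on $Z$ by $(a)$. \hfill$\Box$

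\vspace{2ex}

The inequality $\gamma+dd^c\psi\geq\beta$ is not known to have any solution. For $t>0$, we relax it to
\begin{equation}\label{eqn:relaxed}\gamma+dd^c\psi\geq\Big(1+\frac{\psi}{t}\Big)\beta.\end{equation}
Let ${\cal F}_t(\gamma,\beta)$ be the set of quasi-psh solutions of (\ref{eqn:relaxed}) on $X$ with $-t\leq\psi\leq0$. It contains the constant $-t$.

\begin{Prop}\label{Prop:envelope} The set ${\cal F}_t(\gamma,\beta)$ has a largest element $\varphi$, and
\begin{equation}\label{eqn:key}(\gamma+dd^c\varphi)^n\leq n\,(\gamma+dd^c\varphi)^{n-1}\wedge\beta\qquad\mbox{on the open set }\{\varphi<0\}.\end{equation}
\end{Prop}

\noindent{\it Proof. Step 1: existence.} Let $u,v$ be bounded quasi-psh functions with $dd^cu\geq F$ and $dd^cv\geq G$, where $F,G$ have locally bounded coefficients. For $s>0$,
$$dd^c\big(s\log(e^{u/s}+e^{v/s})\big)\geq\frac{e^{u/s}F+e^{v/s}G}{e^{u/s}+e^{v/s}}.$$
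Indeed, this holds for the convolutions of $u,v,F,G$ and passes to the limit. Letting $s\to0$, we see that the maximum of two bounded solutions of (\ref{eqn:relaxed}) is a solution. By Choquet's lemma, $\varphi:=(\sup{\cal F}_t)^\star$ is the a.e. limit of an increasing sequence in ${\cal F}_t$. Hence $\varphi\in{\cal F}_t$.

\vspace{1ex}

\noindent{\it Step 2: freezing the right-hand side.} Put $F=(1+\varphi/t)\beta$, so that $0\leq F\leq\beta$. Around a given point of $\{\varphi<0\}$, choose a coordinate ball $B=\{|z|<r\}$ and constants $c,C_0>0$ such that
$$\varphi\leq-c\quad\mbox{and}\quad\beta\leq C_0\,\omega_0\quad\mbox{on }\overline B,\qquad C_0r^2<t.$$
Let $\psi\geq\varphi$ be a bounded quasi-psh function on $B$ with
\begin{equation}\label{eqn:frozen}\gamma+dd^c\psi\geq F,\qquad\limsup_{z\to y}\psi(z)\leq\varphi(y)\quad\mbox{for all }y\in\partial B.\end{equation}
We claim that $\psi=\varphi$. Let $M=\sup_B(\psi-\varphi)$, pick $s\in(0,1)$ with $sM<c$, and set
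$$\psi'=(1-s)\varphi+s\psi+\frac{sMC_0}{t}\,(|z|^2-r^2).$$
Then $\psi'\leq\varphi+sM<0$ and
$$\gamma+dd^c\psi'\geq F+\frac{sM}{t}\,\beta\geq\Big(1+\frac{\psi'}{t}\Big)\beta.$$
The function equal to $\max(\varphi,\psi')$ on $B$ and to $\varphi$ elsewhere is quasi-psh, by the boundary condition in (\ref{eqn:frozen}). It satisfies (\ref{eqn:relaxed}) off $\partial B$ by Step 1. The part of its Hessian carried by the Lebesgue null set $\partial B$ is positive, so it satisfies (\ref{eqn:relaxed}) on $X$ and belongs to ${\cal F}_t$. Thus $\psi'\leq\varphi$. This gives $M\leq MC_0r^2/t$, whence $M=0$.

\vspace{1ex}

\noindent{\it Step 3: proof of (\ref{eqn:key}) on $B$.} Let $\gamma_k,\beta_k,F_k,\varphi_k$ be the convolutions of $\gamma,\beta,F,\varphi$ near $\overline B$ with standard radial kernels. After adding to $\varphi_k$ constants that tend to $0$, we have $\varphi_k\downarrow\varphi$. Since $\gamma_k-F_k+dd^c\varphi_k\geq0$, Theorem \ref{The:GL} provides smooth functions $\psi_k\geq\varphi_k$, equal to $\varphi_k$ on $\partial B$, with
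$$S_k:=\gamma_k-F_k+k^{-1}\omega_0+dd^c\psi_k>0,\qquad S_k^n=k^{-n}\omega_0^n.$$
For a fixed large $C$, the functions $\psi_k+C(|z|^2-r^2)$ are psh. For $k\geq l$ they lie below the harmonic extension of $\varphi_l|_{\partial B}$. So the $\psi_k$ are uniformly bounded, and a subsequence converges in $L^1_{loc}$ to a quasi-psh function $\psi\geq\varphi$ satisfying (\ref{eqn:frozen}). By Step 2, $\psi=\varphi$. Along this subsequence,
$$\varphi\leq\psi_k\leq\Big(\sup_{l\geq k}\psi_l\Big)^\star\downarrow\varphi,$$
so $\psi_k\to\varphi$ in capacity.

Put $A_k=S_k+F_k=\gamma_k+k^{-1}\omega_0+dd^c\psi_k$. Since $0<S_k\leq A_k$ and $0\leq F_k\leq\beta_k$,
$$A_k^n=S_k^n+F_k\wedge\sum_{j=0}^{n-1}A_k^j\wedge S_k^{n-1-j}\leq k^{-n}\omega_0^n+n\,A_k^{n-1}\wedge\beta_k.$$
As $\gamma_k\to\gamma$ and $\beta_k\to\beta$ uniformly, (\ref{eqn:key}) follows in the limit. \hfill$\Box$

\vspace{2ex}

The next lemma isolates what is needed to let $t\to+\infty$.

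\begin{Lem}\label{Lem:limit} Suppose that the positive and negative parts of $\mu=\gamma^n-n\,\gamma^{n-1}\wedge\beta$ satisfy $\int_X\mu_-<\int_X\mu_+\leq+\infty$. Let $X_k\uparrow X$ be open sets and, for $k\geq3$, let $\varphi_k:X\to[-k,0]$ be quasi-psh functions such that
\begin{equation}\label{eqn:approx}\gamma+dd^c\varphi_k\geq\Big(1-\frac2k\Big)\Big(1+\frac{\varphi_k}{k}\Big)\beta\quad\mbox{on }X_k,\end{equation}
\begin{equation}\label{eqn:goal}\int_{\{\varphi_k<0\}}\gamma^n\leq n\int_{\{\varphi_k<0\}}\gamma^{n-1}\wedge\beta<+\infty.\end{equation}
Then there is a quasi-psh function $\varphi\leq0$ such that $T=\gamma-\beta+dd^c\varphi\geq0$, $T_{ac}=\gamma-\beta$ a.e. on $\{\varphi=0\}$, and
$$\int_{\{\varphi=0\}}(\gamma-\beta)^n\geq\int_X\mu,\qquad\int_{\{\varphi<0\}}\gamma^n\leq n\int_X\gamma^{n-1}\wedge\beta.$$
\end{Lem}

\noindent{\it Proof.} By (\ref{eqn:goal}), $\int_{\{\varphi_k<0\}}\mu_+\leq\int_X\mu_-$. Fix a compact set $K$ with $\int_K\mu_+>\int_X\mu_-$. Then every $\varphi_k$ vanishes somewhere on $K$. Since $\gamma+dd^c\varphi_k\geq0$ on $X_k$ and $X$ is connected, a subsequence converges in $L^1_{loc}$ and a.e. to a quasi-psh function $\varphi\leq0$. Along it, $\varphi_k/k\to0$ in $L^1_{loc}$, so (\ref{eqn:approx}) gives $T\geq0$.

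We have $\ind_{\{\varphi<0\}}\leq\liminf\ind_{\{\varphi_k<0\}}$ a.e. Fatou's lemma yields the last inequality of the statement, as well as $\int_{\{\varphi<0\}}\mu_+\leq\int_X\mu_-$. Hence $\int_{\{\varphi=0\}}\mu_+\geq\int_X\mu$.

By Lemma \ref{Lem:contact}$(a)$, $\gamma-\beta=T_{ac}\geq0$ at a.e. point of $\{\varphi=0\}$. At such a point the eigenvalues $\lambda_j$ of $\beta$ with respect to $\gamma$ lie in $[0,1]$. Thus $\prod(1-\lambda_j)\geq\max(0,1-\sum\lambda_j)$, that is, $(\gamma-\beta)^n\geq\mu_+$. \hfill$\Box$

\section{Estimates for the Monge-Amp\`ere masses}\label{section:estimates}

To pass from (\ref{eqn:key}) to (\ref{eqn:goal}), we have to integrate by parts. Completeness of a metric $\omega$ is used, as in Gaffney [Gaf54] and Andreotti-Vesentini [AV65], through the following fact. For every compact set $K$ and every $\varepsilon>0$, there is $\eta\in C_c^\infty(X)$ with
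\begin{equation}\label{eqn:cutoff}0\leq\eta\leq1,\qquad\eta=1\mbox{ on }K,\qquad d\eta\wedge d^c\eta\leq\varepsilon^2\omega.\end{equation}

In finite volume, the classical argument suffices.

\begin{Lem}\label{Lem:Stokes} Let $\omega$ be as in Theorem \ref{The:nef}. For $1\leq i\leq n$, let $\gamma_i=\theta_i+a_i\omega+dd^cu_i\geq0$, where $\theta_i$ is a closed, smooth, bounded real $(1,1)$-form, $a_i\in\R$ and $u_i$ is bounded and quasi-psh. Then
$$\int_X\gamma_1\wedge\dots\wedge\gamma_n=\int_X(\theta_1+a_1\omega)\wedge\dots\wedge(\theta_n+a_n\omega)<+\infty.$$
\end{Lem}

\noindent{\it Proof.} We argue by induction on the number of non-zero $u_i$. We may suppose that $u:=u_n$ is non-zero and, after adding a constant, that $u\geq0$. Let $P=\gamma_1\wedge\dots\wedge\gamma_{n-1}$, and let $P_i$ be the same product without $\gamma_i$. By induction, $P\wedge\omega$ and $P_i\wedge\omega^2$ have finite mass. Hence so does $d^cP=d^c\omega\wedge\sum a_iP_i$.

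Since $dd^cP=0$ by $(H)$, Stokes' theorem applied to $\eta^2(d^cf\wedge P-f\,d^cP)$ gives, for $f=u$ or $f=u^2$ and $\eta$ as in (\ref{eqn:cutoff}),
$$\int_X\eta^2\,dd^cf\wedge P=-2\int_X\eta\,d\eta\wedge d^cf\wedge P+2\int_Xf\eta\,d\eta\wedge d^cP.$$
Put $E=\int_X\eta^2du\wedge d^cu\wedge P$. The right-hand side is at most $C\varepsilon(1+\sqrt E)$ in absolute value, with $C$ independent of $K$ and $\varepsilon\leq1$.

As $dd^c(u^2)\geq2\,du\wedge d^cu-C\omega$, the choice $f=u^2$ shows that $E$ is uniformly bounded. The choice $f=u$ then gives $\int_X\eta^2dd^cu\wedge P=O(\varepsilon)$. Letting $K\uparrow X$ and $\varepsilon\to0$, we get
$$\int_X\gamma_n\wedge P=\int_X(\theta_n+a_n\omega)\wedge P.$$
Finally, $\theta_n+a_n\omega$ is the difference of the positive forms $\theta_n+(a_n+C)\omega$ and $C\omega$, to which the induction hypothesis applies. \hfill$\Box$

\vspace{2ex}

\noindent{\it End of proof of Theorem \ref{The:nef}.} For $\delta>0$, choose bounded smooth functions $u,v$ with
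$$\gamma:=\alpha+2\delta\omega+dd^cu>0,\qquad\beta':=\beta+3\delta\omega+dd^cv\geq0.$$
By Lemma \ref{Lem:Stokes}, $\int_X(\gamma^n-n\,\gamma^{n-1}\wedge\beta')\to m$ as $\delta\to0$. Fix $\delta$ so that this integral exceeds $\max(0,m')$.

Let $\varphi_k$ be the largest element of ${\cal F}_k(\gamma,\beta')$, and put $A=\gamma+dd^c\varphi_k$ and $U=\{\varphi_k<0\}$. By Lemmas \ref{Lem:Stokes} and \ref{Lem:contact}$(b)$, the measures $A^n$ and $\gamma^n$ have the same finite mass and agree off $U$. The same holds for $A^{n-1}\wedge\beta'$ and $\gamma^{n-1}\wedge\beta'$. Therefore (\ref{eqn:key}) gives
$$\int_U\gamma^n=\int_UA^n\leq n\int_UA^{n-1}\wedge\beta'=n\int_U\gamma^{n-1}\wedge\beta'.$$
Lemma \ref{Lem:limit} now applies to $(\gamma,\beta')$ and provides $\varphi\leq0$ such that
$$T:=\alpha-\beta+dd^c(u-v+\varphi)=(\gamma-\beta'+dd^c\varphi)+\delta\omega\geq\delta\omega$$
and $\int_XT_{ac}^n\geq m'$. Subtracting a constant makes $u-v+\varphi$ non-positive. \hfill$\Box$

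\vspace{2ex}

In infinite volume this argument breaks down: its error terms involve the volume of the support of $d\eta$, which may grow arbitrarily fast. Nor can we multiply the potential by a cut-off function, since completeness gives no control of $dd^c\eta$.

Instead, we replace $\alpha+dd^c\varphi$ by the non-closed current $\alpha+\eta^2dd^c\varphi$. When $\eta$ is very small far away, the envelope has compact support. The next lemma shows that the resulting errors are small multiples of the masses being estimated, so they can be absorbed.

\begin{Lem}\label{Lem:main} Let $\alpha$ be a K\"ahler metric and let $\eta>0$ be a smooth function with $d\eta\wedge d^c\eta\leq\varepsilon^2\alpha$. Let $\varphi:X\to[-t,0]$ be a compactly supported quasi-psh function such that
$$A:=\alpha+\eta^2dd^c\varphi\geq0.$$
Let $\Theta$ be a product of $n-p$ closed, smooth, semi-positive $(1,1)$-forms, where $0\leq p\leq n$. If $c:=16n^2\varepsilon\sqrt t\leq1$, then on $U=\{\varphi<0\}$ we have
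$$(1-c)\int_U\alpha^p\wedge\Theta\leq\int_UA^p\wedge\Theta\leq(1+c)\int_U\alpha^p\wedge\Theta.$$
\end{Lem}

\noindent{\it Proof.} We may assume that $p\geq1$. Put $\rho=\eta^2$, $Z=X\setminus U$ and
$$M_j=\int_UA^j\wedge\alpha^{p-j}\wedge\Theta\qquad(0\leq j\leq p),$$
$$P_j=A^j\wedge\alpha^{p-1-j}\wedge\Theta,\qquad E_j=\int_X\rho\,d\varphi\wedge d^c\varphi\wedge P_j\qquad(0\leq j<p).$$
Let $M=\max M_j$ and $E=\max E_j$. Both are finite, since $\varphi$ has compact support.

From $\rho\,dA=d\rho\wedge(A-\alpha)$ we get $\rho\,dP_j=j\,d\rho\wedge(P_j-P_{j-1})$, with $P_{-1}=0$. Set $Q_j=(j+1)P_j-jP_{j-1}$. For $\chi\in C^\infty(\R)$, Stokes' theorem applied to the compactly supported current $\chi(\varphi)\rho\,d^c\varphi\wedge P_j$ gives
\begin{multline}\label{eqn:parts}\int_X\chi(\varphi)\,(A-\alpha)\wedge P_j+\int_X\chi'(\varphi)\,\rho\,d\varphi\wedge d^c\varphi\wedge P_j\\=-\int_X\chi(\varphi)\,d\rho\wedge d^c\varphi\wedge Q_j.\end{multline}

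We first check that none of these three measures charges $Z$. For the first, this is Lemma \ref{Lem:contact}$(b)$ with $\gamma=\alpha/\rho$. Next, take $\chi(x)=e^{Nx}$. The first and third integrals stay bounded as $N\to+\infty$, while the second is at least $N\int_Z\rho\,d\varphi\wedge d^c\varphi\wedge P_j$. So $d\varphi\wedge d^c\varphi\wedge P_j$ does not charge $Z$. By Cauchy-Schwarz, neither does $d\rho\wedge d^c\varphi\wedge P_j$.

Thus all the integrals in (\ref{eqn:parts}) may be taken over $U$. Write $\|\chi\|=\sup_{[-t,0]}|\chi|$. Since $d\rho=2\eta\,d\eta$, Cauchy-Schwarz gives
$$\Big|\int_U\chi(\varphi)\,d\rho\wedge d^c\varphi\wedge P_j\Big|\leq2\|\chi\|\Big(\int_Ud\eta\wedge d^c\eta\wedge P_j\Big)^{1/2}E_j^{1/2}\leq2\varepsilon\|\chi\|\sqrt{ME}.$$
So the right-hand side of (\ref{eqn:parts}) is at most $4n\varepsilon\|\chi\|\sqrt{ME}$ in absolute value.

Take $\chi(x)=x$. As $\int_U(-\varphi)(A-\alpha)\wedge P_j\leq tM_{j+1}$ and $4n\varepsilon\sqrt t\leq1$, we obtain
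$$E\leq tM+4n\varepsilon t\sqrt{ME}\leq tM+\sqrt{tME},\qquad\mbox{hence}\qquad E\leq4tM.$$
Now take $\chi=1$. We get
$$|M_{j+1}-M_j|\leq4n\varepsilon\sqrt{ME}\leq8n\varepsilon\sqrt t\,M.$$
Summing, $|M_j-M_0|\leq cM/2$ for every $j$. As $c\leq1$, this implies $M\leq2M_0$, and then $|M_p-M_0|\leq cM_0$. \hfill$\Box$

\vspace{2ex}

\noindent{\it End of proof of Theorem \ref{The:main}.} $(i)$ Let $X_k\uparrow X$ be relatively compact open sets. Fix $k\geq3$ and define $\varepsilon$ by $16n^2\varepsilon\sqrt k=1/k$. Choose successively:
\begin{itemize}
\item a function $\eta_0$ as in (\ref{eqn:cutoff}), for the metric $\alpha$ and $K=\overline{X_k}$;
\item $\zeta\in C_c^\infty(X)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near the support of $\eta_0$;
\item $\kappa\in(0,1)$ so small that $\alpha-\kappa^2k\,dd^c\zeta\geq0$.
\end{itemize}
Put $\eta=\kappa+(1-\kappa)\eta_0$. Then $\eta>0$, $\eta=1$ on $X_k$ and $d\eta\wedge d^c\eta\leq\varepsilon^2\alpha$. Let $\varphi_k$ be the largest element of
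$${\cal F}_k\Big(\eta^{-2}\alpha,\ \big(1-\tfrac2k\big)\,\eta^{-2}\eta_0\,\beta\Big).$$
It satisfies (\ref{eqn:approx}) with $\gamma=\alpha$.

The function $-k\zeta$ belongs to this family. Indeed, it equals $-k$ near the support of $\eta_0$, while off that support $\eta=\kappa$ and (\ref{eqn:relaxed}) reads $\kappa^{-2}\alpha-k\,dd^c\zeta\geq0$. Thus $-k\zeta\leq\varphi_k\leq0$, and $\varphi_k$ has compact support.

Put $A=\alpha+\eta^2dd^c\varphi_k\geq0$ and $U=\{\varphi_k<0\}$. Multiplying (\ref{eqn:key}) by $\eta^{2n}$ gives $A^n\leq(1-\frac2k)\,n\,A^{n-1}\wedge\beta$ on $U$. Apply Lemma \ref{Lem:main} with $t=k$ and $c=1/k$, first to $\Theta=1$ and then to $\Theta=\beta$:
$$\Big(1-\frac1k\Big)\int_U\alpha^n\leq\int_UA^n\leq\Big(1-\frac2k\Big)\Big(1+\frac1k\Big)\,n\int_U\alpha^{n-1}\wedge\beta.$$
Since $(1-\frac2k)(1+\frac1k)\leq1-\frac1k$, this proves (\ref{eqn:goal}) with $\gamma=\alpha$. Lemma \ref{Lem:limit} yields $(i)$.

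$(ii)$ If $\alpha$ is replaced by $(1-\delta)\alpha$, then $\mu$ becomes $(1-\delta)^{n-1}(\mu-\delta\alpha^n)$. For small $\delta>0$ this form has integrable negative part. Its integral tends to $\int_X\mu$ as $\delta\downarrow0$, by monotone convergence. Fix $\delta$ so that the integral exceeds $\max(0,m')$, and apply $(i)$ to $(1-\delta)\alpha$ and $\beta$. The resulting $\varphi$ is as required, because $\alpha-\beta\geq(1-\delta)\alpha-\beta\geq0$ a.e. on $\{\varphi=0\}$. \hfill$\Box$

\section{Holomorphic sections and sharpness}\label{section:compl}

The corollary follows from the standard peak section argument at contact points (cf. [Ber09]). We use two known results.

$(A)$ ([Dem82, Th\'eor\`eme 5.1]) Let $(X,\alpha)$ be complete K\"ahler, and consider a line bundle with a singular metric whose Chern current is $\geq a\alpha$, where $a>0$. Every $\bar\partial$-closed $L^2$ $(n,1)$-form $g$ with values in this bundle can be written $g=\bar\partial v$ with $\|v\|^2\leq C_n\,a^{-1}\|g\|^2$.

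$(B)$ (A special case of [DK01, Main Theorem 0.2]) If psh functions $\psi_k$ converge in $L^1_{loc}$ to a smooth function $\psi$, then $e^{-\psi_k}\to e^{-\psi}$ in $L^1$ on every compact set.

\vspace{2ex}

\noindent{\it Proof of Corollary \ref{Cor:L2}.} Take $m'$, $\delta$ and $\varphi$ as in Theorem \ref{The:main}$(ii)$, and put $Z=\{\varphi=0\}$. Almost every $x\in Z$ is a density point of $Z$ at which $\alpha-\beta\geq\delta\alpha$. Near such a point, choose coordinates $z$ centred at $x$ and a frame $e$ of $L$ with $-\log|e|_h^2=|z|^2+O(|z|^3)$. Then $(\alpha-\beta)^n/n!=\pi^{-n}d\lambda$ at $x$, where $d\lambda$ is Lebesgue measure. Normalise the pointwise norm of $n$-forms by $|dz|^2=d\lambda$, where $dz=dz_1\wedge\dots\wedge dz_n$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,+\infty)$. For $R\geq4$, let
$$s_k=\chi(\sqrt k\,|z|/R)\,dz\otimes e^k.$$
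Then $\limsup k^n\|s_k\|^2_{h^k}\leq\pi^n$. By Lemma \ref{Lem:contact}$(a)$ and $(B)$, the functions $e^{-k\varphi(w/\sqrt k)}$ tend to $1$ in $L^1(\{|w|\leq R\})$. Applying $(A)$ to the metric $h^ke^{-k\varphi}$ and using $\varphi\leq0$, we solve $\bar\partial v_k=\bar\partial s_k$ for large $k$ with
$$\limsup_kk^n\|v_k\|^2_{h^k}\leq\limsup_kk^n\|v_k\|^2_{h^ke^{-k\varphi}}\leq C\int_{|w|\geq R/2}e^{-|w|^2}d\lambda(w),$$
where $C$ is independent of $R$. As $v_k$ is holomorphic on $\{|z|<2/\sqrt k\}$, the mean value inequality gives $|v_k(x)|^2\leq Ck^n\|v_k\|^2_{h^k}\,d\lambda$.

Let $B_k$ be the Bergman measure of $H^0_{(2)}(X,K_X\otimes L^k)$, whose total mass is the dimension of this space. We have $B_k\geq|s_k-v_k|^2/\|s_k-v_k\|^2$. Letting $k\to+\infty$ and then $R\to+\infty$, we get $\liminf k^{-n}B_k\geq(\alpha-\beta)^n/n!$ at $x$. By Fatou's lemma, the lower limit in the corollary is at least $\int_Z(\alpha-\beta)^n\geq m'$. \hfill$\Box$

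\begin{Ex}[The constant $n$ is optimal]\rm Let $(Y,\omega_Y)$ be any complete K\"ahler manifold of dimension $n-1$ and finite volume. On $X=\Proj^1\times Y$, take $\alpha=\omega_{FS}+\omega_Y$ and $\beta=s\,\omega_{FS}$. Then $n\,\alpha^{n-1}\wedge\beta=s\,\alpha^n$. For every $s>1$, the form $\alpha-\beta$ has negative degree on the curves $\Proj^1\times\{y\}$, so no current $\alpha-\beta+dd^c\varphi$ is positive.\end{Ex}

\begin{Ex}[Completeness is needed]\rm Let $n\geq2$ and $X=\C\times B$, where $B$ is the unit ball of $\C^{n-1}$, with coordinates $(z,w)$. Put
$$u_\varepsilon=\log\big(1+|z|^2+|z|^2|w|^2\big)+\varepsilon|w|^2,\qquad\alpha_\varepsilon=dd^cu_\varepsilon.$$
For $\varepsilon>0$, $\alpha_\varepsilon$ is a K\"ahler metric. It extends smoothly to $\Proj^1\times\overline B$, so its volume is finite, and $\int_X\alpha_\varepsilon^n\geq\int_X\alpha_0^n>0$.

Let $\beta_\varepsilon=dd^cv_\varepsilon(z)\geq0$ be a smooth form of mass $2$ on $\C$, supported in $\{|z|\leq\varepsilon\}$, with $v_\varepsilon=2\log|z|^2+O(1)$ at infinity. On $\{z\}\times B$ we have $\alpha_\varepsilon\leq(|z|^2+\varepsilon)\,dd^c|w|^2$. Hence $\int_X\alpha_\varepsilon^{n-1}\wedge\beta_\varepsilon\to0$ as $\varepsilon\to0$.

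Suppose that a quasi-psh function $\varphi\leq0$ satisfies $\alpha_\varepsilon-\beta_\varepsilon+dd^c\varphi\geq0$. Then the psh function $u_\varepsilon-v_\varepsilon+\varphi$ tends to $-\infty$ at infinity on each line $\C\times\{w\}$. It is therefore identically $-\infty$, a contradiction. So Theorem \ref{The:main} fails for incomplete $\alpha$, whatever constant is put in place of $n$, even though $X$ is Stein and carries other complete K\"ahler metrics.\end{Ex}

\vspace{3ex}

\noindent{\bf References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AV65]\, A. Andreotti, E. Vesentini --- {\it Carleman Estimates for the Laplace-Beltrami Equation on Complex Manifolds} --- Publ. Math. IH\'ES {\bf 25} (1965), 81-130.

[BDPP13]\, S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell --- {\it The Pseudo-effective Cone of a Compact K\"ahler Manifold and Varieties of Negative Kodaira Dimension} --- J. Alg. Geom. {\bf 22} (2013), 201-248.

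[Ber09]\, R. Berman --- {\it Bergman Kernels and Equilibrium Measures for Line Bundles over Projective Manifolds} --- Amer. J. Math. {\bf 131} (2009), 1485-1524.

[BT87]\, E. Bedford, B. A. Taylor --- {\it Fine Topology, \v{S}ilov Boundary, and $(dd^c)^n$} --- J. Funct. Anal. {\bf 72} (1987), 225-251.

[Chi13]\, I. Chiose --- {\it The K\"ahler Rank of Compact Complex Manifolds} --- arXiv:1308.2043.

[Dem82]\, J.-P. Demailly --- {\it Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete} --- Ann. Sci. ENS {\bf 15} (1982), 457-511.

[DK01]\, J.-P. Demailly, J. Koll\'ar --- {\it Semi-continuity of Complex Singularity Exponents and K\"ahler-Einstein Metrics on Fano Orbifolds} --- Ann. Sci. ENS {\bf 34} (2001), 525-556.

[DP04]\, J.-P. Demailly, M. P\u{a}un --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247-1274.

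[DT21]\, E. Di Nezza, S. Trapani --- {\it Monge-Amp\`ere Measures on Contact Sets} --- Math. Res. Lett. {\bf 28} (2021), 1337-1352.

[Gaf54]\, M. Gaffney --- {\it A Special Stokes's Theorem for Complete Riemannian Manifolds} --- Ann. of Math. {\bf 60} (1954), 140-145.

[GL10]\, B. Guan, Q. Li --- {\it Complex Monge-Amp\`ere Equations and Totally Real Submanifolds} --- Adv. Math. {\bf 225} (2010), 1185-1223.

[GL22]\, V. Guedj, C. H. Lu --- {\it Quasi-plurisubharmonic Envelopes 2: Bounds on Monge-Amp\`ere Volumes} --- Algebr. Geom. {\bf 9} (2022), 688-713.

[GZ17]\, V. Guedj, A. Zeriahi --- {\it Degenerate Complex Monge-Amp\`ere Equations} --- EMS Tracts in Math. {\bf 26}, 2017.

[LMMQ26]\, B. Liu, X. Ma, G. Marinescu, X. Qin --- {\it Strong Transcendental Holomorphic Morse Inequality on Compact K\"ahler Manifolds} --- arXiv:2612.11167.

[MM07]\, X. Ma, G. Marinescu --- {\it Holomorphic Morse Inequalities and Bergman Kernels} --- Progress in Math. {\bf 254}, Birkh\"auser, 2007.

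[Pop16]\, D. Popovici --- {\it Sufficient Bigness Criterion for Differences of Two Nef Classes} --- Math. Ann. {\bf 364} (2016), 649-655.

[Tos26]\, V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv:2608.30153.

[WN19]\, D. Witt Nystr\"om --- {\it Duality between the Pseudoeffective and the Movable Cone on a Projective Manifold} (with an appendix by S. Boucksom) --- J. Amer. Math. Soc. {\bf 32} (2019), 675-689.

[Xia13]\, J. Xiao --- {\it Weak Transcendental Holomorphic Morse Inequalities on Compact K\"ahler Manifolds} --- arXiv:1308.2878.

}

\end{document}
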